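\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Homogeneous equations without local solutions in Denjoy--Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
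\maketitle

\begin{abstract}
Let $P$ be a differential operator of principal type, of any order. We prove that, for a generic potential $a$, the equation $(P+a)u=0$ has a continuous local solution which is nonzero at a given point if and only if the Nirenberg--Treves condition (P) holds near that point. When $P$ has analytic coefficients, the potential can be taken in any Denjoy--Carleman class strictly larger than the analytic one, quasianalytic or not. Every such class also contains complex vector fields, strictly pseudoconvex CR structures of dimension three, and Lorentzian CR structures of every higher odd dimension whose local $C^1$ solutions are all constant.
\par\medskip
\noindent Key words: condition (P), null solutions, quasianalytic classes, local integrability, CR embeddability.
\par\medskip
\noindent 2020 MSC: Primary 35A01; secondary 26E10, 32V30, 35F05.
\end{abstract}

\section{Introduction}

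After finding an equation $Lu=f$ without solutions~\cite{Lewy}, H.~Lewy asked whether the homogeneous equation $Lu=0$, for a smooth complex vector field $L$, must have nonconstant local solutions. For analytic coefficients the answer is affirmative, by the Cauchy--Kovalevskaya theorem. In the same way, analytic CR structures are locally embeddable~\cite{AH}. L.~Nirenberg~\cite{Nirenberg} gave smooth counterexamples, and H.~Jacobowitz and F.~Treves~\cite{JT1,JT2,JT3} showed by a category argument that vector fields in dimension three, and CR structures of Lorentzian signature, may have only constant solutions on every ball. Further constructions appear in~\cite{Rosay,HN,BH} and, recently, in S.~N.~Curry's counterexample to the Trautman conjecture~\cite{Curry}.

Two questions are left by these works. The first concerns equations of higher order. For the inhomogeneous equation and operators of principal type, local solvability is equivalent to condition (P), by results of L.~Nirenberg and F.~Treves~\cite{NT}, R.~Beals and C.~Fefferman~\cite{BF}, R.~D.~Moyer and L.~H\"ormander~\cite[Ch.~26]{H4}. For a vector field, the substitution $u=e^v$ turns $(L+a)u=0$ into $Lv=-a$, so this theory also governs the zero-free smooth solutions of the homogeneous equation. In higher order the substitution leads to a nonlinear equation, and we know of no corresponding characterization.

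The second question is how much regularity restores the conclusions of the analytic theory. The perturbations of Nirenberg and of Jacobowitz and Treves are sums of functions with small supports, and a quasianalytic class contains no such functions. In some special families integrability has been tied to an analyticity condition, by J.~Sj\"ostrand for planar fields of Mizohata type~\cite{Sj1} and by C.~LeBrun for twistor CR manifolds of dimension five~\cite{LeBrun}. To our knowledge, it has not been decided whether a quasianalytic strictly pseudoconvex CR three-manifold is locally embeddable, or even whether it carries a nonconstant CR function.

Our first goal is to characterize the existence of null solutions for all operators of principal type. Theorem~\ref{th.main} shows that, after adding a generic potential, the points at which all continuous local solutions vanish are exactly those in no neighbourhood of which (P) holds. For analytic operators the potential may be as close to analytic as we wish, in the sense of Denjoy--Carleman classes.

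Our second goal is to show that no such class, other than the analytic one, guarantees local integrability or local embeddability (Theorems~\ref{th.fields}, \ref{th.sphere} and~\ref{th.lorentz}). We assume neither moderate growth nor stability under derivation. The solutions under consideration are continuous in the first problem and $C^1$ in the second; no claim is made about arbitrary distributions.

The proofs use approximate solutions of the transposed equation, following H\"ormander~\cite[Ch.~VI]{H1}, and a category argument, following Jacobowitz and Treves. For analytic operators the approximate solutions at frequency $\la$ have an error $e^{-2\delta\la}$. We test them against an entire perturbation $e^{-\delta\la+i\la\Phi}$ whose oscillation cancels theirs. This perturbation is much larger than the error, yet along a suitable sequence of frequencies it tends to zero in any given nonanalytic class.

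Section~\ref{s.prelim} fixes the function spaces and states the results on condition (P) that we need. In Section~\ref{s.obstr} we construct the phases and obtain the basic obstruction. Section~\ref{s.main} contains the main theorem, and Section~\ref{s.CR} deals with vector fields and CR structures.

\section{Preliminaries}\label{s.prelim}

Throughout, $\Omega\subset\R^N$ is open, and $\BB$ is the countable family of open balls with rational centre and radius whose closure lies in $\Omega$. Analytic means real analytic, and an \emph{entire} function is the restriction of a holomorphic function on $\C^N$. A property is \emph{generic} in an open subset of a Fr\'echet space if it holds on a dense $G_\delta$ subset.

\subsection{Weight sequences and ultradifferentiable classes}

By a \emph{weight sequence} we mean a logarithmically convex sequence $\M=(M_n)_{n\ge0}$ with $M_0=1$ and
\begin{equation}\label{eq.lower}
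M_n\ge c_0^n\,n!,\qquad n\ge0,
\end{equation}
for some $c_0>0$. It is \emph{nonanalytic} if $\sup_{n\ge1}(M_n/n!)^{1/n}=\infty$. For a compact set $K\subset\Omega$ and $h>0$ put
$$
\|f\|_{K,h}:=\sup_{\alpha}\sup_{x\in K}\frac{|\pa^\alpha f(x)|}{h^{|\alpha|}M_{|\alpha|}} .
$$
The Denjoy--Carleman class $\E_{\{\M\}}(\Omega)$ consists of the smooth complex functions for which, given $K$, this quantity is finite for some $h$. The Beurling class $\E_{(\M)}(\Omega)$ is the Fr\'echet space of those for which it is finite for all $K$ and $h$. By~\eqref{eq.lower} the latter contains the entire functions, and we denote their closure by $\X_\M(\Omega)$. So $\X_\M(\Omega)$ is a Fr\'echet space, and
$$
\X_\M(\Omega)\subset\E_{(\M)}(\Omega)\subset\E_{\{\M\}}(\Omega).
$$
The class $\E_{\{\M\}}$ is quasianalytic if and only if $\sum_n M_n/M_{n+1}=\infty$. For instance, the nonanalytic sequence $M_n=n!\prod_{j=0}^n\log(e+j)$ defines a quasianalytic class.

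The next lemma identifies $\X_\M$ in the usual cases, although our proofs do not depend on it. Approximation results of this kind are known, see~\cite{H2}.

\begin{lemma}
If $(M_n/n!)^{1/n}\to\infty$, then $\X_\M(\Omega)=\E_{(\M)}(\Omega)$.
\end{lemma}

\begin{proof}
Let $f\in\E_{(\M)}(\Omega)$, and let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $K$. With $g_\tau(x)=(\tau/\pi)^{N/2}e^{-\tau x\cdot x}$, the functions $f_\tau=g_\tau*(\chi f)$ are entire, and $\pa^\alpha f_\tau\to\pa^\alpha f$ uniformly on $K$ for each $\alpha$, as $\tau\to\infty$. Let $|\alpha|=n$. Moving the derivatives one at a time, we write $\pa^\alpha f_\tau-g_\tau*(\chi\pa^\alpha f)$ as a sum of $n$ terms $\pa^\beta g_\tau*(\pa_j\chi\,\pa^\gamma f)$ with $|\beta|+|\gamma|=n-1$. Outside a fixed neighbourhood of the origin, Cauchy's estimates give, uniformly in $\tau\ge1$,
$$
|\pa^\beta g_\tau|\le C^{|\beta|+1}|\beta|!\le C_hh^{|\beta|+1}M_{|\beta|+1},\qquad h>0.
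$$
Since $M_{n-q}M_q\le M_n$, we get $|\pa^\alpha f_\tau|\le C_h'(n+1)h^nM_n$ on $K$ for every $h>0$. Together with the convergence of each derivative, this yields $\|f_\tau-f\|_{K,h}\to0$ for every $h$.
\end{proof}

The associated function $\omega_\M(t):=\sup_n\log(t^n/M_n)$ is nonnegative and nondecreasing, and $M_n=\sup_{t>0}t^ne^{-\omega_\M(t)}$, see~\cite[Prop.~3.2]{Komatsu}. The following lemma is the only place where nonanalyticity enters.

\begin{lemma}\label{le.small}
Let $\M$ be a nonanalytic weight sequence. There is a sequence $\la_j\to\infty$ such that, for every $\delta>0$ and every polynomial $\Phi$ with $\Im\Phi\ge0$ on $\R^N$,
$$
e^{-\delta\la_j+i\la_j\Phi}\longrightarrow0\qquad\text{in }\X_\M(\Omega).
$$
\end{lemma}

\begin{proof}
An inequality $\omega_\M(t)\ge\varepsilon t-C$ for all $t>0$ would give $M_n\le e^C\varepsilon^{-n}n!$. Hence $\liminf_{t\to\infty}\omega_\M(t)/t=0$. Choose $t_j\ge j^2$ with $\omega_\M(t_j)\le t_j/j^2$, and put $\la_j=t_j/j$. Then
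\begin{equation}\label{eq.omega}
\omega_\M(A\la_j)=o(\la_j)\qquad\text{for every }A>0.
\end{equation}
Fix $K$ and $h$, and let $R=e/(c_0h)$. There is $C>0$ such that $\Im\Phi\ge-Cr$ on every polydisc of radius $r\le R$ centred in $K$. Thus, for $|\alpha|=n\ge1$,
$$
|\pa^\alpha e^{i\la\Phi}|\le n!\,r^{-n}e^{C\la r}\quad\text{on }K,\qquad 0<r\le R.
$$
If $n>C\la R$, the choice $r=R$ gives the bound $n!(e/R)^n\le h^nM_n$. Otherwise we take $r=n/(C\la)$ and obtain the bound $(eC\la)^n\le h^nM_n\exp\omega_\M(eC\la/h)$. The case $n=0$ is clear. So $\|e^{i\la\Phi}\|_{K,h}\le\exp\omega_\M(eC\la/h)$, and~\eqref{eq.omega} ends the proof.
\end{proof}

\subsection{Operators of principal type and condition (P)}

Let $P=\sum_{|\alpha|\le m}a_\alpha\pa^\alpha$, $m\ge1$, have smooth complex coefficients in $\Omega$. Its principal symbol is $p(x,\xi)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha$, and that of the transpose ${}^tP$ is $(-1)^mp$. We say that $P$ is of \emph{principal type} if $\pa_\xi p\ne0$ at the real zeros of $p$ with $\xi\ne0$. We write
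$$
\{f,g\}=H_fg=\pa_\xi f\cdot\pa_xg-\pa_xf\cdot\pa_\xi g .
$$
A \emph{bicharacteristic} of a real function $f$ is an integral arc of $H_f$ contained in the set where $f=0$, $\pa_\xi f\ne0$ and $\xi\neq0$. \emph{Condition (P) holds over} an open set $U$ if there is no $z\in\C$ such that $\Im(zp)$ takes both signs on a bicharacteristic of $\Re(zp)$ lying over $U$.

We shall use two known results. The first one is a consequence of the theorem of Beals and Fefferman~\cite{BF}; see also~\cite[Sect.~26.11]{H4}.

\begin{theo}\label{th.BF}
Let $P$ be of principal type and satisfy (P) over a neighbourhood of $x_0$. For every $s\in\N$ there is a neighbourhood $U$ of $x_0$ such that for each $f\in H^s(\R^N)$ some $v\in H^{s-1}(\R^N)$ satisfies $Pv=f$ in $U$.
\end{theo}

The second one is the Moyer--H\"ormander construction~\cite[Sect.~26.4]{H4}, in the semiclassical form given in~\cite{PS} (see also~\cite{DSZ}). It will be needed only for the case of $C^\infty$ potentials in Theorem~\ref{th.main}.

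\begin{theo}\label{th.MH}
Let $Q$ be of principal type and violate (P) over $B\in\BB$. For every $\nu\in\N$ there are $\psi_\la\in C_0^\infty(B)$ such that, as $\la\to\infty$,
$$
\|\psi_\la\|_{L^2}=1,\qquad\|Q\psi_\la\|_{L^2}=O(\la^{-\nu}),\qquad\|\psi_\la\|_{C^r}=O(\la^{r+N/2})\quad(r\ge0).
$$
\end{theo}

The construction provides normalized quasimodes of any prescribed order, with semiclassical parameter $1/\la$. They are microlocalized near a bicharacteristic along which the sign passes from $+$ to $-$. Such an arc exists when (P) fails, because $\xi\mapsto-\xi$ reverses the direction of a sign change. The support property and the last estimate come from applying a compactly supported phase space cutoff $\chi_1(x)\chi_2(D/\la)$.

\section{Adapted phases and an obstruction to null solutions}\label{s.obstr}

\subsection{Construction of adapted phases}

In this subsection and the next one $P$ has analytic coefficients, and we write $p=p_1+ip_2$ with $p_1,p_2$ real.

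\begin{defi}\label{de.adapted}
Let $\Psi$ be a complex-valued analytic function near $x_0$ and $\Phi$ a polynomial, with $\Psi(x_0)=\Phi(x_0)=0$. The pair $(\Psi,\Phi)$ is \emph{adapted to $P$ at $x_0$} if, for some integer $\kappa\ge2$ and some $c>0$:
\begin{enumerate}[(i)]
\item $p(x,d\Psi(x))=0$ near $x_0$, and $\pa_\xi p(x_0,d\Psi(x_0))\ne0$.
\item $\Im\Psi(x)\ge c|x-x_0|^\kappa$ near $x_0$, and $\Im\Phi\ge0$ on $\R^N$.
\item $\Re(\Phi+\Psi)(x)=O(|x-x_0|^{\kappa+1})$.
\end{enumerate}
\end{defi}

This notion depends only on $p$, up to a nonzero constant factor. If $\Psi$ satisfies its part of (i) and (ii), we get an adapted pair with real $\Phi$ by taking for $-\Phi$ the Taylor polynomial of $\Re\Psi$ of degree $\kappa$.

We begin with simple sign changes. The linear algebra behind the first statement below goes back to~\cite[Ch.~VI]{H1}. The second statement will allow us to keep integrability conditions in Section~\ref{s.CR}.

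\begin{lemma}\label{le.bracket}
Suppose that $p=0$ and $\{p_1,p_2\}<0$ at a real point $(x_0,\xi)$, and let $\ell=\pa_\xi p(x_0,\xi)$.
\begin{enumerate}[(i)]
\item There is an adapted pair at $x_0$ with $\Phi$ real.
\item Suppose that $\Re\ell$ and $\Im\ell$ span a plane $\Pi$. There is a real symmetric bilinear form $R_0$ on $\Pi$ such that every polynomial $\Phi$ with
$$
\Im\Phi\ge0\ \text{on }\R^N,\qquad\Phi(x_0)=0,\qquad d\Phi(x_0)=-\xi,\qquad\Re\Phi''(x_0)|_{\Pi\times\Pi}=-R_0
$$
is part of an adapted pair at $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_0=0$ and put $v=-\pa_xp(0,\xi)$. The hypothesis says that $\Im(v\cdot\bar\ell)>0$; in particular $\ell\ne0$.

Let $A$ be a complex symmetric matrix with $A\ell=v$, and $E$ a real hyperplane whose complexification does not contain $\ell$. The Cauchy--Kovalevskaya theorem solves $p(x,d\Psi)=0$ with $d\Psi(0)=\xi$ and $\Psi=\xi\cdot x+\frac12Ax\cdot x$ on $E$. Differentiating the equation gives $\Psi''(0)\ell=v$. So the symmetric form $\Psi''(0)-A$ vanishes on $E\times E$ and has $\ell$ in its kernel, whence $\Psi''(0)=A$. If $\Im A$ is positive definite, then $\Im\Psi\ge c|x|^2$ near $0$. It remains to choose $A$.

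If $\Re\ell$ and $\Im\ell$ are dependent, we multiply $\ell$ and $v$ by the same constant and choose a real basis so that $\ell=e_1$. Then $\Im v_1>0$. Take $v$ as the first row and column of $A$, and $iT$ times the identity as the remaining block, with $T$ large.

If they are independent, choose a real basis with $\ell=e_1+ie_2$. For $A=R+iH$ with $R,H$ real, the equation $A\ell=v$ reads
\begin{equation}\label{eq.linear}
R_{j1}-H_{j2}=\Re v_j,\qquad R_{j2}+H_{j1}=\Im v_j,\qquad 1\le j\le N.
\end{equation}
Put $\eta=\frac12(\Im v_1-\Re v_2)=\frac12\Im(v\cdot\bar\ell)>0$. The equations with $j\le2$ are solved by
$$
H_{11}=H_{22}=\eta,\quad H_{12}=0,\quad R_{11}=\Re v_1,\quad R_{22}=\Im v_2,\quad R_{12}=\Im v_1-\eta,
$$
which defines $R_0$. Given any real symmetric extension $R$ of $R_0$, the remaining equations in~\eqref{eq.linear} determine $H_{j1}$ and $H_{j2}$ for $j\ge3$. A large multiple of the identity in the last block makes $H$ positive definite. This completes the proof of (i). For (ii) we take $R=-\Re\Phi''(0)$, so that $\Re(\Phi+\Psi)=O(|x|^3)$.
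\end{proof}

Phases for sign changes of finite order were introduced in~\cite{NT}. Since we are free to move the base point, the following short construction is sufficient.

\begin{prop}\label{pr.phase}
If (P) fails over an open set $U$, there is a pair adapted to $P$ at some point of $U$.
\end{prop}

\begin{proof}
After multiplying $p$ by a constant, $p_2$ takes both signs on a bicharacteristic of $p_1$ over $U$. Being analytic there, it has a zero of odd order. Among all zeros of odd order of $p_2$ on bicharacteristics of $p_1$ over $U$, choose one, $\rho$, of least order $k$.

Take analytic coordinates $(s,y)$ on $\{p_1=0\}$, centred at $\rho$, in which $H_{p_1}=\pa_s$. By the Weierstrass preparation theorem, $p_2=e(s,y)W(s,y)$ on this hypersurface, where $e$ is real and nonzero and $W$ is a real monic polynomial in $s$ with $W(s,0)=s^k$. For each small $y$, the polynomial $W(\cdot,y)$ has a small real root of odd multiplicity, and this multiplicity is $k$ by minimality. So $W=(s-\sigma(y))^k$, and the coefficient of $s^{k-1}$ shows that $\sigma$ is analytic. Extending $b=e^{1/k}(s-\sigma)$ off the hypersurface, we obtain real-valued analytic functions $b,\gamma$ near $\rho$ such that
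\begin{equation}\label{eq.normal}
p=(1+i\gamma)p_1+ib^k,\qquad b(\rho)=0,\qquad\{p_1,b\}(\rho)\ne0.
\end{equation}
Let $\iota(x,\xi)=(x,-\xi)$. Then~\eqref{eq.normal} also holds at $\iota(\rho)$, with $(-1)^mb\circ\iota$ and $\gamma\circ\iota$, and the bracket has the opposite sign there. So we may assume $\{p_1,b\}(\rho)<0$. If $k=1$, Lemma~\ref{le.bracket} applies.

Let $k\ge3$, so that $dp=(1+i\gamma)dp_1$ at $\rho$. Choose affine coordinates $x=(x_1,x')$ with $\rho=(0,\xi)$ and $\pa_\xi p_1(\rho)=e_1$. Solve
$$
p(x,d\Psi)=0,\qquad\Psi(0,x')=\xi'\cdot x'+\tfrac i2|x'|^2,\qquad d\Psi(0)=\xi.
$$
Differentiation gives $\Psi''(0)e_1=-\pa_xp_1(\rho)$, which is real. Hence $\Im\Psi''(0)=\operatorname{diag}(0,1,\dots,1)$. By the implicit function theorem there is a curve $x(s)$ with first coordinate $s$, $x(0)=0$ and $\dot x(0)=e_1$, on which $\pa_{x'}\Im\Psi=0$. Put
$$
\mu(s)=\Im\Psi(x(s)),\qquad\rho(s)=\big(x(s),\Re d\Psi(x(s))\big).
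$$
Then $\Im d\Psi(x(s))=\dot\mu(s)e_1=O(s)$, and $\dot\rho(0)=(e_1,-\pa_xp_1(\rho))=H_{p_1}(\rho)$. Taylor's formula in $\xi_1$ turns the equation for $\Psi$ into
$$
0=p(\rho(s))+i\dot\mu(s)\big(1+i\gamma(\rho)+O(s)\big).
$$
We divide by $1+i\gamma(\rho(s))$, use~\eqref{eq.normal} and take imaginary parts:
$$
\dot\mu(s)(1+O(s))=-\frac{b(\rho(s))^k}{1+\gamma(\rho(s))^2}.
$$
As $b(\rho(s))=\{p_1,b\}(\rho)s+O(s^2)$ and $k$ is odd, $\dot\mu(s)=c_1s^k(1+O(s))$ with $c_1>0$. Therefore, near the origin,
$$
\Im\Psi(x)\ge\mu(x_1)+\tfrac14|x-x(x_1)|^2\ge c|x|^{k+1},
$$
and we conclude with $\kappa=k+1$.
\end{proof}

\subsection{Approximate solutions with exponentially small error}

The next lemma is a form of the analytic WKB construction~\cite{Sj2,DSZ}. We include a proof, by the majorant method used in~\cite{Wagschal}.

\begin{lemma}\label{le.WKB}
Let $(\Psi,\Phi)$ be adapted to $P$ at a point $x_0$ of an open set $U$. There are $\delta>0$, a function $\chi\in C_0^\infty(U)$ equal to $1$ near $x_0$, and analytic functions $A_\la$ near $\operatorname{supp}\chi$, such that $\psi_\la=\chi e^{i\la\Psi}A_\la$ satisfies
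$$
\|{}^tP\psi_\la\|_{L^1}=O(e^{-2\delta\la}),\qquad\la\to\infty.
$$
Moreover, $A_\la$ converges uniformly to a function equal to $1$ at $x_0$, and $\Im\Psi\ge c|x-x_0|^\kappa$ on $\operatorname{supp}\chi$.
\end{lemma}

\begin{proof}
We work in a complex neighbourhood of $x_0=0$. With $\tau=i\la$, Definition~\ref{de.adapted}(i) gives
$$
e^{-\tau\Psi}\,{}^tP\,e^{\tau\Psi}=\sum_{r=1}^m\tau^{m-r}Q_r,
$$
where $Q_r$ is a holomorphic differential operator of order at most $r$, and the first order part of $Q_1$ does not vanish at $0$. We make a holomorphic change of variables and conjugate all the $Q_r$ by a solution of $Q_1E=0$ with $E(0)=1$. This reduces us to the case $Q_1=\pa/\pa z_1$. Put $a_0=1$, $a_j=0$ for $j<0$, and define $a_j$ for $j\ge1$ by
$$
\pa_1a_j=-\sum_{r=2}^mQ_ra_{j+1-r},\qquad a_j|_{z_1=0}=0.
$$

Write $\ll$ for majorization of power series, and let $\zeta=z_1+\dots+z_N$. For a small $\varepsilon\in(0,1)$, the coefficients of the $Q_r$ are majorized by a multiple of $(2\varepsilon-\zeta)^{-1}$. The series $F_j=j!\,(\varepsilon-\zeta)^{-j-1}$ satisfy
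$$
1\ll F_j\ll F_{j+1}=\pa_lF_j\quad(1\le l\le N),\qquad(2\varepsilon-\zeta)^{-1}F_j\ll\varepsilon^{-1}F_j.
$$
So there is $C_0\ge1$ such that $g\ll F_j$ implies $Q_rg\ll C_0F_{j+r}$ for all $j$ and $r$. By induction, $a_j\ll(mC_0)^jF_j$. Hence $|a_j|\le C_1^{j+1}j!$ on a fixed polydisc.

Let $J=\lfloor\la/(eC_1)\rfloor$ and $A_\la=\sum_{j\le J}\tau^{-j}a_j$. For $j\le J$ we have $|\tau^{-j}a_j|\le C_1e^{-j}$, so $A_\la\to1$ uniformly, by dominated convergence. In $\sum_r\tau^{m-r}Q_rA_\la$, only the terms $\tau^{m-r-j}Q_ra_j$ with $j\le J$ and $j+r\ge J+2$ remain. By Cauchy's estimates their sum is $O(\la^me^{-J})$ on a smaller polydisc.

Finally, we undo the conjugation and the change of variables, and take $\chi$ with small support. There $\Im\Psi\ge0$, and $\Im\Psi$ has a positive lower bound on $\operatorname{supp}d\chi$. So the terms containing derivatives of $\chi$ are exponentially small too.
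\end{proof}

\subsection{The obstruction}

\begin{defi}
Let $B\in\BB$, $k\in\N$, and let $V$ be a differential operator with smooth coefficients. We denote by $\NN(B,V,k)$ the set of differential operators $P$ with smooth coefficients for which there is $u\in L^\infty(B)$ satisfying, in the sense of distributions,
$$
Pu=0\ \text{ in }B,\qquad\|u\|_{L^\infty(B)}\le k,\qquad\|Vu-1\|_{L^\infty(B)}\le\tfrac12.
$$
\end{defi}

\begin{lemma}\label{le.closed}
\begin{enumerate}[(i)]
\item If $P_j\in\NN(B,V,k)$ have bounded orders and their coefficients converge in $C^\infty(\Omega)$ to those of $P$, then $P\in\NN(B,V,k)$.
\item Suppose that $Pu=0$ near $x_0$, that $u$ and $Vu$ are continuous, and that $Vu(x_0)\ne0$. Then $P\in\NN(B,V,k)$ for some $k$ and some $B\in\BB$ containing $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_j$ correspond to $P_j$. Along a subsequence, $u_j$ and $Vu_j$ converge weak$^*$ in $L^\infty(B)$. The limits are of the form $u$ and $Vu$, and they obey the same bounds. For $\psi\in C_0^\infty(B)$ we have $\int u\,{}^tP\psi=\lim\int u_j\,{}^tP_j\psi=0$. (ii) Restrict $u/Vu(x_0)$ to a small ball.
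\end{proof}

\begin{prop}\label{pr.obstr}
Let $P$ have analytic coefficients, and let $(\Psi,\Phi)$ be adapted to $P$ at a point of $B\in\BB$. There is $\delta>0$ such that, for all $V$ and $k$,
$$
P+e^{-\delta\la+i\la\Phi}\,V\notin\NN(B,V,k)\qquad\text{for all sufficiently large }\la.
$$
\end{prop}

\begin{proof}
Let the point be the origin, take $\delta$ and $\psi_\la$ from Lemma~\ref{le.WKB} with $U=B$, and put $S=\Phi+\Psi$. Suppose that the operator belongs to $\NN(B,V,k)$ for arbitrarily large $\la$. Let $u_\la$ be the corresponding functions and $f_\la=Vu_\la$. Testing the equation against $\psi_\la$ gives
\begin{equation}\label{eq.upper}
I_\la:=\int\chi\,e^{i\la S}A_\la f_\la\,dx=-e^{\delta\la}\int u_\la\,{}^tP\psi_\la\,dx=O(e^{-\delta\la}).
\end{equation}
We now bound $I_\la$ from below. Let $\theta=1/(2\kappa+1)$ and $r_\la=\la^{-2\theta}$, so that $\la r_\la^\kappa=\la^\theta$ and $\la r_\la^{\kappa+1}=\la^{-\theta}$. Since $\Im S\ge c|x|^\kappa$, the region $|x|>r_\la$ contributes $O(\exp(-c\la^\theta))$. On $|x|\le r_\la$, Definition~\ref{de.adapted}(iii) shows that $\chi e^{i\la\Re S}A_\la\to1$ uniformly. As $\Re f_\la\ge1/2$ and $|f_\la|\le3/2$, we get for large $\la$
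$$
\Re I_\la\ge\frac14\int_{|x|\le r_\la}e^{-\la\Im S}\,dx-O\big(\exp(-c\la^\theta)\big)\ge c'\la^{-N}.
$$
In the last step we used that $\la\Im S$ is bounded on $|x|\le1/\la$. This contradicts~\eqref{eq.upper}.
\end{proof}

\section{Null solutions and condition (P)}\label{s.main}

We can now prove the main result. Note that a single set $\mathcal G$ serves for all points.

\begin{theo}\label{th.main}
Let $P$ be an operator of principal type with smooth coefficients in $\Omega$. Let $\X=C^\infty(\Omega)$ or, if the coefficients of $P$ are analytic, let $\X=\X_\M(\Omega)$ for any nonanalytic weight sequence $\M$. There is a dense $G_\delta$ set $\mathcal G\subset\X$ such that, for every $x_0\in\Omega$, the following are equivalent:
\begin{enumerate}[(i)]
\item Condition (P) holds over a neighbourhood of $x_0$.
\item For every $a\in C^\infty(\Omega)$ and $r\in\N$, the equation $(P+a)u=0$ has a $C^r$ solution near $x_0$ with $u(x_0)\ne0$.
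\item For some $a\in\mathcal G$, the equation $(P+a)u=0$ has a continuous solution near $x_0$ with $u(x_0)\ne0$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $B\in\BB$ be a ball over which (P) fails, let $k\in\N$, and put
$$
F_{B,k}=\{a\in\X:\ P+a\in\NN(B,\mathrm{Id},k)\}.
$$
This set is closed by Lemma~\ref{le.closed}(i). We claim that its interior is empty.

Suppose first that $\X=\X_\M(\Omega)$. A nonempty interior would contain an entire function $a$. The operator $P+a$ has analytic coefficients and principal symbol $p$, so Proposition~\ref{pr.phase} gives a pair $(\Psi,\Phi)$ adapted to it at a point of $B$. By Proposition~\ref{pr.obstr}, the functions $a+e^{-\delta\la_j+i\la_j\Phi}$ eventually lie outside $F_{B,k}$. By Lemma~\ref{le.small} they converge to $a$, a contradiction.

Suppose now that $\X=C^\infty(\Omega)$, and let $a$ be an interior point. There are $r$ and $\varepsilon>0$ such that $a+\varepsilon\bar\psi/\|\psi\|_{C^r}\in F_{B,k}$ for every nonzero $\psi\in C_0^\infty(B)$. Testing the corresponding equation against $\psi$, and using $\Re u\ge1/2$, we obtain
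$$
\frac\varepsilon2\,\|\psi\|_{L^2}^2\le k\,\|\psi\|_{C^r}\,\|{}^t(P+a)\psi\|_{L^1}.
$$
This contradicts Theorem~\ref{th.MH} for $Q={}^t(P+a)$ and $\nu>r+N/2$. The claim is proved.

Let $\mathcal G$ be the complement of the union of all these sets $F_{B,k}$. It is a dense $G_\delta$ by Baire's theorem.

$(iii)\Rightarrow(i)$ By Lemma~\ref{le.closed}(ii), $P+a\in\NN(B,\mathrm{Id},k)$ for some $B\ni x_0$ and some $k$. Since $a\in\mathcal G$, condition (P) holds over $B$.

$(i)\Rightarrow(ii)$ Fix an integer $s>r+1+N/2$, and take $U$ from Theorem~\ref{th.BF} applied to $P+a$. The pairs $(v,f)\in H^{s-1}\times H^s$ with $(P+a)v=f$ in $U$ form a closed subspace which projects onto $H^s$. By the open mapping theorem, we can always choose $v$ with $\|v\|_{H^{s-1}}\le C\|f\|_{H^s}$.

Replace the coefficients of $P+a$ by their Taylor polynomials of degree $s$ at $x_0$. As $p(x_0,\cdot)\not\equiv0$, the Cauchy--Kovalevskaya theorem gives a null solution $u_0$ of the resulting operator with $u_0(x_0)=1$. Then $(P+a)u_0$ is smooth and is $O(|x-x_0|^{s+1})$. If $\chi\in C_0^\infty(\R^N)$ equals $1$ near $0$, the functions
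$$
f_\varepsilon=\chi\big((x-x_0)/\varepsilon\big)\,(P+a)u_0
$$
tend to $0$ in $H^s$ as $\varepsilon\to0$. The corresponding $v_\varepsilon$ tend to $0$ in $C^r$, and $u=u_0-v_\varepsilon$ is as required for small $\varepsilon$.

$(ii)\Rightarrow(iii)$ This is clear, since $\mathcal G\ne\emptyset$.
\end{proof}

\begin{coro}\label{co.none}
Let $P$ and $\X$ be as in Theorem~\ref{th.main}. The following are equivalent:
\begin{enumerate}[(i)]
\item Condition (P) holds over no nonempty open subset of $\Omega$.
\item For some $a\in\X$, the equation $(P+a)u=0$ has no nonzero continuous solution on any open subset of $\Omega$.
\item The same is true for generic $a\in\X$.
\end{enumerate}
\end{coro}

\begin{exam}\label{ex.second}
In $\R^3$ consider
$$
P=\pa_1^2+\pa_2^2-\pa_3^2+i(\pa_2+x_1\pa_3)\pa_3 .
$$
It is of principal type, because $\pa_\xi p_1\ne0$ for $\xi\ne0$. Its characteristic points are given by $\xi_3\ne0$, $\xi_2=-x_1\xi_3$ and $\xi_1^2=(1-x_1^2)\xi_3^2$, and $\{p_1,p_2\}=2\xi_1\xi_3^2$. So $P$ is elliptic for $|x_1|>1$, while (P) fails over every open set meeting the slab $|x_1|\le1$. For generic $a\in\X_\M(\R^3)$, every continuous local solution of $(P+a)u=0$ vanishes on that slab.
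\end{exam}

\section{Vector fields and CR structures}\label{s.CR}

In the first two subsections $\M$ is an arbitrary nonanalytic weight sequence.

\subsection{Complex vector fields}

We identify $\X_\M(\Omega)^N$ with a space of complex vector fields. For $L=X+iY$ with $X,Y$ real, the principal symbol is $p=\xi(L)$, and $\{p_1,p_2\}=\xi([X,Y])$. Put
$$
\Sigma(L)=\{x\in\Omega:\ [X,Y](x)\notin\R X(x)+\R Y(x)\}.
$$
Thus $x\in\Sigma(L)$ exactly when the hypothesis of Lemma~\ref{le.bracket} holds at $(x,\xi)$ for some $\xi$.

\begin{theo}\label{th.fields}
Let $N\ge2$. For generic $L\in\X_\M(\Omega)^N$, every $C^1$ solution of $Lu=0$ on an open set $U\subset\Omega$ satisfies $du=0$ on $U\cap\Sigma(L)$. If $N\ge3$, then for generic $L$ every such solution is locally constant.
\end{theo}

\begin{proof}
For $B\in\BB$, let $\mathcal O_B$ be the set of fields with $\Sigma(L)\cap B\ne\emptyset$. It is open: at a zero of $p$ where $\{p_1,p_2\}\neq0$ the map $(p_1,p_2)$ is a submersion, so such a zero persists under $C^1$ small perturbations.

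The set $\mathcal O_B\cap\NN(B,\pa_l,k)$ is closed in $\mathcal O_B$. If it had an interior point, it would have one, $L$, with entire coefficients. Lemma~\ref{le.bracket}(i), Proposition~\ref{pr.obstr} and Lemma~\ref{le.small} would then give fields $L+e^{-\delta\la_j+i\la_j\Phi}\pa_l$ outside $\NN(B,\pa_l,k)$ converging to $L$, which is impossible. So these countably many sets are nowhere dense. For $L$ outside their union, Lemma~\ref{le.closed}(ii) shows that every $\pa_lu$ vanishes on $U\cap\Sigma(L)$.

If $N\ge3$, adding a suitable arbitrarily small affine field makes $X$, $Y$ and $[X,Y]$ independent at the centre of $B$. Hence each $\mathcal O_B$ is dense, and $\Sigma(L)$ is dense in $\Omega$ for generic $L$. The continuity of $du$ gives the second statement.
\end{proof}

\subsection{CR structures without CR functions}

A CR structure of hypersurface type on a manifold of dimension $2d+1$ is an involutive subbundle $\mathcal V$ of rank $d$ of the complexified tangent bundle, with $\mathcal V\cap\overline{\mathcal V}=0$. CR functions are those annihilated by $\mathcal V$. The components of a CR embedding are CR functions, so the structures obtained below admit no $C^1$ CR embedding near any point.

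We start with compact examples. On the unit sphere $S^3\subset\C^2$ let $Z=z_2\pa_{\bar z_1}-z_1\pa_{\bar z_2}$. If $|a|<1$ on $S^3$, the field $Z+a\bar Z$ spans a strictly pseudoconvex CR structure with the standard contact distribution.

\begin{theo}\label{th.sphere}
For generic $a$ in the open set $\{a\in\X_\M(\R^4):\max_{S^3}|a|<1\}$, every $C^1$ solution of $(Z+a\bar Z)u=0$ on an open subset of $S^3$ is locally constant.
\end{theo}

\begin{proof}
Cover $S^3$ by the eight hemispheres on which three of the four real coordinates form a chart. A real polynomial in such a chart is the restriction of a real polynomial on $\R^4$. The real and imaginary parts of $Z+a\bar Z$ span the contact distribution, so $\Sigma(Z+a\bar Z)$ is the whole chart.

For each ball $B$ in a chart and each $k$, the set of $a$ with $Z+a\bar Z\in\NN(B,\bar Z,k)$ is relatively closed. By Lemma~\ref{le.bracket}(i), Proposition~\ref{pr.obstr} with $V=\bar Z$, and Lemma~\ref{le.small}, no entire $a$ is interior to it. Hence it is nowhere dense. For generic $a$, Lemma~\ref{le.closed}(ii) then gives $\bar Zu=0$, and so $Zu=0$. It follows that $[Z,\bar Z]u=0$ in the sense of distributions, and $du=0$.
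\end{proof}

In higher dimensions the perturbation must preserve involutivity. We achieve this within a linear family, by using complex phases $\Phi$. On $\C^d\times\R$, with coordinates $(z,t)$, let $\epsilon_1=-1$, $\epsilon_2=\dots=\epsilon_d=1$, and
$$
Z_l=\pa_{\bar z_l}-i\epsilon_lz_l\pa_t,\qquad V_l=\pa_{z_l}-i\epsilon_l\bar z_l\pa_t\quad(1\le l\le d),\qquad V_0=\pa_t.
$$
These $2d+1$ fields commute with each other and form a frame. The $Z_l$ define the CR structure of the quadric $\Im w=\sum\epsilon_l|z_l|^2$. Let $\mathcal Y$ be the closure in $\X_\M(\R^{2d+1})$ of the space of entire functions of the real coordinates which are annihilated by $Z_2,\dots,Z_d$. For $a=(a_0,\dots,a_d)\in\mathcal Y^{d+1}$ put
$$
L_a=Z_1+\sum_{l=0}^da_lV_l,\qquad\mathcal V_a=\operatorname{span}\{L_a,Z_2,\dots,Z_d\}.
$$
Since $L_a$ commutes with $Z_2,\dots,Z_d$, the bundle $\mathcal V_a$ is involutive.

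\begin{theo}\label{th.lorentz}
Let $d\ge1$ and let $\Omega\subset\C^d\times\R$ be open and bounded. There is an open neighbourhood $\mathcal U$ of $0$ in $\mathcal Y^{d+1}$ such that:
\begin{enumerate}[(i)]
\item For $a\in\mathcal U$, $\mathcal V_a$ is a CR structure on $\Omega$ whose Levi form has one eigenvalue of one sign and $d-1$ of the other.
\item For generic $a\in\mathcal U$, every $C^1$ CR function on an open subset of $\Omega$ is locally constant.
\end{enumerate}
\end{theo}

\begin{proof}
Note that $[\Re Z_1,\Im Z_1]=\pa_t$. We define $\mathcal U$ by requiring $\|a\|_{C^1(\overline\Omega)}$ to be so small that (i) holds, together with the following properties at each point of $\Omega$:
\begin{enumerate}[(a)]
\item $\pa_t$ is transversal to $\mathcal V_a\oplus\overline{\mathcal V_a}$, and the real covector $\xi$ annihilating $\mathcal V_a$ with $\xi(\pa_t)=-1$ satisfies $\xi([\Re L_a,\Im L_a])<0$.
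\item $\Re L_a$ and $\Im L_a$ span a plane $\Pi$ on which $dz_1$ is injective.
\end{enumerate}
Let $a\in\mathcal U$ be entire, and let $x_0=(z^0,t^0)$ be a point of $B\in\BB$. By (a) and (b), Lemma~\ref{le.bracket}(ii) applies to $L_a$ at $(x_0,\xi)$ and gives a form $R_0$. The polynomial
$$
\Theta=t-t^0+i\sum_{l=2}^d\big(|z_l|^2-2\overline{z_l^0}\,z_l+|z_l^0|^2\big)
$$
vanishes at $x_0$, is annihilated by $Z_2,\dots,Z_d$, and has $\Im\Theta=\sum_{l\ge2}|z_l-z_l^0|^2$. The real covector $\xi+d\Theta(x_0)$ annihilates $\pa_t$ and $Z_l,\bar Z_l$ for $l\ge2$. So it is a combination of $d\Re z_1$ and $d\Im z_1$. By this and (b), there is a real polynomial $q$ of degree at most two such that
$$
\Phi=\Theta+q(\Re z_1,\Im z_1)
$$
meets all the requirements of Lemma~\ref{le.bracket}(ii). Thus $\Phi$ is part of a pair adapted to $L_a$ at $x_0$. It is annihilated by $Z_2,\dots,Z_d$, and therefore $e^{-\delta\la_j+i\la_j\Phi}\in\mathcal Y$.

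Add this function to the component $a_l$. Lemma~\ref{le.small} and Proposition~\ref{pr.obstr} show that $a$ is not interior to the relatively closed set $\{a'\in\mathcal U:L_{a'}\in\NN(B,V_l,k)\}$. As entire elements are dense, this set is nowhere dense. By Lemma~\ref{le.closed}(ii), for generic $a$ every $C^1$ CR function $u$ satisfies $V_0u=\dots=V_du=0$. These fields and $\mathcal V_a$ span the complexified tangent space, so $du=0$.
\end{proof}

\subsection{A characterization of the analytic class}

\begin{coro}
For a weight sequence $\M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sup_{n\ge1}(M_n/n!)^{1/n}<\infty$, so that $\E_{\{\M\}}$ is the class of analytic functions.
\item Every operator of principal type with coefficients in $\E_{\{\M\}}$ has a nonzero continuous null solution on some ball.
\item Every nowhere vanishing planar vector field with coefficients in $\E_{\{\M\}}$ has, near each point, a $C^1$ null solution whose differential does not vanish.
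\item Every strictly pseudoconvex CR structure on a ball of $\R^3$, spanned by a field with coefficients in $\E_{\{\M\}}$, is locally embeddable.
\item Every such structure has a nonconstant $C^1$ CR function on some ball.
\end{enumerate}
\end{coro}

\begin{proof}
If (i) holds, the Cauchy--Kovalevskaya theorem gives (ii), (iii) and (iv), see~\cite{AH}, and (iv) implies (v). Suppose that $\M$ is nonanalytic. Example~\ref{ex.second}, restricted to $|x_1|<1$, disproves (ii). Theorem~\ref{th.lorentz} with $d=1$ disproves (iv) and (v). Finally, let $B$ be the unit disc. The Mizohata field $\pa_2+ix_2\pa_1$ belongs to the open set $\mathcal O_B\subset\X_\M(\R^2)^2$, and the fields near it do not vanish on $B$. By Theorem~\ref{th.fields}, a generic one among them, restricted to $B$, disproves (iii).
\end{proof}

\end{document}
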